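\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On peakon resolution for the isospectral flow\\ of an Euler--Bernoulli beam}
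\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behaviour of the two-component Camassa--Holm system that deforms an Euler--Bernoulli beam isospectrally. The initial data are two nonnegative measures with a common support and a finite exponential moment. If the support consists of $N$ points, the peakons separate with distinct mean speeds and their amplitudes converge exponentially to a quasi-periodic motion. This was known for $N\le2$. If the support is infinite, the solution resolves in $H^1$ into an infinite train of peakons with time-dependent amplitudes, as $t\to\infty$ outside a set of density zero. Resolution holds with no exceptional set under a spectral condition, which smooth positive densities on a compact interval satisfy. The speeds are values of a Martin function, and the amplitudes come from a continued fraction algorithm.
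\end{abstract}

\tableofcontents

\section{Introduction}

The normal modes of a thin elastic beam with mass density $m$ and flexural rigidity $1/n$ obey the Euler--Bernoulli equation $(f''/n)''=\lambda^2mf$. Taking the bending moment as a second unknown turns this equation into a string equation with a matrix density. A Liouville transformation then carries it to the real line, where it reads
\begin{equation}\label{eq:beam}
\Phi_{xx}=(\one+\lambda M)\Phi,\qquad M=\begin{bmatrix}0&n\\ m&0\end{bmatrix}.
\end{equation}
Beals and Szmigielski \cite{BS} showed that the spectrum of \eqref{eq:beam} is preserved by the flow
\begin{equation}\label{eq:flow}
m_t+(um)_x+u_xm=vm,\qquad n_t+(un)_x+u_xn=-vn,
\end{equation}
in which, with $\mu=m+n$,
\begin{equation}\label{eq:uv}
u(x)=\frac14\int e^{-2|x-y|}\,d\mu(y),\qquad v(x)=\frac12\int\sgn(x-y)\,d(m-n)(y).
\end{equation}
Our $u,v$ are the negatives of theirs. An equivalent system had been found by Geng and Wang \cite{GW}, and versions with values in a Clifford algebra appear in \cite{BS2,HNS}.

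For $m=n$ the system is a rescaled Camassa--Holm (CH) equation \cite{CH}, whose long-time behaviour is well understood. Beals, Sattinger and Szmigielski \cite{BSS} used Stieltjes' continued fractions to show that finitely many peakons become free particles. Eckhardt and Teschl \cite{ET} proved that solutions whose momentum is a finite measure split into a possibly infinite train of peakons; see also Li \cite{Li}. These results rest on the fact that each norming constant is an exponential function of time.

For $m\ne n$ this fact is lost. The norming constants become vectors, and they solve a differential equation whose coefficient $\int d(m-n)$ depends on the unknown solution. The dynamics changes too. The field $v$ has infinite range, so peakons keep exchanging momentum however far apart they are, and they need not have limiting velocities. After a preliminary study in \cite{BS2}, Karlson and Szmigielski \cite{KS} analyzed two peakons. They proved that the peaks separate and that the amplitudes approach a periodic orbit exponentially fast. For an arbitrary number of peakons they obtained constants of motion and excluded collisions. We know of no asymptotic result with $m\neq n$ for three or more peakons, or for data that are not discrete. Two questions are therefore open:
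\begin{enumerate}
\item do $N$ positive peakons separate for every $N$, and how do their positions and amplitudes behave?
\item does a solution with general nonnegative data, for instance with smooth densities, break up into such peakons?
\end{enumerate}

We answer the first question completely. The peakons separate with distinct mean speeds, given by hyperelliptic integrals. Up to exponentially small errors, their amplitudes and their deviations from uniform motion are quasi-periodic with at most $N/2$ frequencies (Theorem \ref{thm:N}).

The answer to the second question is also affirmative, in the following sense. Whenever the beam has infinitely many eigenvalues, the solution approaches an infinite train of peakons as $t\to\infty$ outside a set of density zero. The mean speeds and the amplitudes are identified in spectral terms (Theorem \ref{thm:main}). The two theorems together cover every beam considered in \cite{BS}. For a class of data that includes smooth positive densities on a compact interval, we also prove resolution with no exceptional times (Theorem \ref{thm:all}). We do not know whether exceptional times can occur for other data, and we do not treat measures that change sign.

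The proof of Theorem \ref{thm:main} has three steps. Each eigenfunction of the beam stays localized and moves with a mean speed $c_j$. Its speed is at most a quarter of the nearby mass, with equality only if that mass sits at one point. Finally, a sum rule shows that $\sum c_j$ is exactly a quarter of the total mass, so all these inequalities are saturated.

Section \ref{sec:flow} sets up the flow and its spectral data. The first two steps occupy section \ref{sec:speeds}, and the sum rule is the subject of section \ref{sec:sum}. The resolution theorems are proved in section \ref{sec:res} and illustrated in section \ref{sec:ex}. Two appendices contain the construction of global solutions and the verification of the Lax equation for measures.

\section{The flow and its spectral problem}\label{sec:flow}

\noindent{\bf Assumption.} {\sl The initial pair $(m_0,n_0)$ is admissible: $m_0$ and $n_0$ are nonzero nonnegative Borel measures with $\int e^{2|x|}d(m_0+n_0)<\infty$.}

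\smallskip
Under the Liouville transformation of \cite{BS}, this says that the two measures defining the beam are finite. We call the pair an \emph{$N$-peakon}, or a \emph{multipeakon}, if
\begin{equation}\label{eq:Npeakon}
m=\sum_{j=1}^Nm_j\delta_{x_j},\qquad n=\sum_{j=1}^Nn_j\delta_{x_j},\qquad x_1>\dots>x_N,\quad m_j,n_j>0 .
\end{equation}
We write $\sigma_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, $\sigma_3=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ and
\[
P=\tfrac14\mu(\R),\qquad q=\tfrac14(m-n)(\R),\qquad
\|\nu\|_{BL}=\sup\Big\{\int\varphi\,d\nu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.
\]
We set $\sgn0=0$ and $u_x(x)=-\frac12\int\sgn(x-y)e^{-2|x-y|}d\mu(y)$. At an atom, $u_x$ and $v$ are then the averages of their one-sided limits. This is the rule under which the Lax pair holds for point masses, both for the string \cite[Appendix I]{CGS} and for the beam \cite{BS,KS}.

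\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:flow} is a pair of push-forwards $m(t)=X_\#(am_0)$, $n(t)=X_\#(bn_0)$, where the functions $X(\xi,t),a(\xi,t),b(\xi,t)$ start from $\xi,1,1$ and satisfy
\begin{equation}\label{eq:lag}
\dot X=u(X),\qquad \dot a=(v-u_x)(X)\,a,\qquad \dot b=-(v+u_x)(X)\,b .
\end{equation}
We require $X-\xi$, $\log a$, $\log b$ to be $C^1$ in $t$ with values in the bounded Borel functions of $\xi$.
\end{definition}

This is \eqref{eq:flow} integrated along characteristics. For \eqref{eq:Npeakon} it gives the peakon equations of \cite{KS}. Appendix I shows that there is a unique solution, that it exists and is admissible for all $t\in\R$, and that $P$ is constant. In particular $|q(t)|\le P$.

For the moment we fix $t$. The solution of \eqref{eq:beam} that behaves like $e^x\one$ at $-\infty$ is defined by
\begin{equation}\label{eq:volt}
\Phi(x,\lambda)=e^x\one+\lambda\int_{y<x}\sinh(x-y)\,M(dy)\,\Phi(y,\lambda).
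\end{equation}
Iteration gives $\|\Phi(x,\lambda)\|\le e^{x+2P|\lambda|}$. It also expands the \emph{transition matrix} $A=\one+\frac\lambda2\int e^{-y}M(dy)\Phi(y)$ in ordered integrals, as for the string \cite[Section 5]{CGS} and for peakons \cite[Theorem 3.4]{KS}:
\begin{equation}\label{eq:A}
A(\lambda)=\one+\sum_{r\ge1}\Big(\frac\lambda2\Big)^r\int_{y_1>\dots>y_r}\ \prod_{i<r}\big(1-e^{-2(y_i-y_{i+1})}\big)\,M(dy_1)\cdots M(dy_r).
\end{equation}

\begin{lemma}\label{lem:A}
Let $m,n$ be any finite nonnegative measures.
\begin{enumerate}
\item $A$ is entire and $\|A(\lambda)\|\le e^{2P|\lambda|}$. Its entries have nonnegative Taylor coefficients. The diagonal entries are even and the other two are odd.
\item For bounded $P$ and $\lambda$, $A$ is a Lipschitz function of $(m,n)$ in the norm $\|\cdot\|_{BL}$.
\item Let $M=M'+M''$, with $M'$ supported to the right of $M''$ at distance at least $\ell$. Then $A=A'A''+\Oh(e^{-2\ell})$ for bounded $P$ and $\lambda$, where $A',A''$ are the transition matrices of $M',M''$.
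\end{enumerate}
\end{lemma}
\begin{proof}
The ordered region has $\mu^{\otimes r}$-measure at most $(4P)^r/r!$, which gives (1). The kernel in \eqref{eq:A} is a product of the bounded Lipschitz functions $\max(0,1-e^{-2(y_i-y_{i+1})})$. Changing the measures one factor at a time gives (2). In (3), at most one factor of the kernel links $M'$ to $M''$, and replacing it by $1$ produces $A'A''$.
\end{proof}

Let $G(x,y)=\frac12e^{-|x-y|}$ and $\HH=L^2(m)\oplus L^2(n)$. Define
\[
K(f,g)=\Big(\int G(\cdot,y)g(y)\,dn(y),\ \int G(\cdot,y)f(y)\,dm(y)\Big),
\]
and define $E,F:\C^2\to\HH$ by $Ew=e^xw$, $Fw=e^{-x}w$. The operator $K$ is compact and self-adjoint, and it anticommutes with $(f,g)\mapsto(f,-g)$. Let $k_1\ge k_2\ge\dots$ be its positive eigenvalues, and let $N\le\infty$ be their number. We choose real eigenfunctions $\phi_j=(f_j,g_j)$ with $\int f_j^2dm=\int g_j^2dn=1$, extended to $\R$ by $k_j\phi_j=K\phi_j$. We set
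\[
\alpha_j=F^*\phi_j,\qquad\beta_j=E^*\phi_j,\qquad z_j=\int xf_j(x)^2\,dm(x).
\]

\begin{remark}\label{rem:support}
If $m$ and $n$ have the same support, as in \cite{BS}, then $N$ is the cardinality of that support. Indeed, if $\int G(\cdot,y)g\,dn$ vanishes $m$-a.e., then by continuity it vanishes on $\supp n$. Since $G$ is strictly positive definite, $g=0$ in $L^2(n)$. The same holds for $f$, so $K$ is injective.
\end{remark}

For measures with a common support, the simplicity statements below are in \cite{BS}.

\begin{lemma}\label{lem:spec}
Let $(m,n)$ be admissible and $D=\det A$. Then
\begin{equation}\label{eq:Ainv}
A(\lambda)^{-1}=\one-\tfrac\lambda2\sigma_1F^*(1+\lambda K)^{-1}E .
\end{equation}
Moreover:
\begin{enumerate}
\item the $k_j$ are simple and $D(\lambda)=\prod_j(1-\lambda^2k_j^2)$;
\item $\|A(\lambda)\|\le C(1+|\lambda|)^2D(i|\lambda|)$ with $C$ independent of $\lambda$;
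\item the two components of $\alpha_j$ are nonzero and of the same sign, and so are those of $\beta_j$;
\item $|\phi_j(x)|\le C\min(|\alpha_j|e^x,|\beta_j|e^{-x})$ with $C$ depending only on $P$ and $k_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equation \eqref{eq:volt} can be rewritten as $(1+\lambda K)\Phi=e^xA$. Together with $A-\one=\frac\lambda2\sigma_1F^*\Phi$, this gives \eqref{eq:Ainv}.

If $Aw=0$, then $\Phi w\in\ker(1+\lambda K)$. Conversely, let $\phi=-\lambda K\phi$. Then $\phi=\Oh(e^x)$, and $\phi$ solves \eqref{eq:volt} with $\one$ replaced by $w=-\frac\lambda2\sigma_1F^*\phi$. Hence $\phi=\Phi w$ and $Aw=0$. The two kernels are therefore isomorphic, and the zeros of $D$ are $\pm1/k_j$.

For real $\lambda$ the diagonal entries of $A$ are at least $1$, so these kernels have dimension at most one. By \eqref{eq:Ainv} the poles of $A^{-1}=D^{-1}\operatorname{adj}A$ are simple, and hence so are the zeros of $D$. Hadamard's theorem in the variable $\lambda^2$ gives (1). By the spectral theorem, $\|D(\lambda)(1+\lambda K)^{-1}\|\le(1+|\lambda|k_1)D(i|\lambda|)$. Multiplying \eqref{eq:Ainv} by $D$ now gives (2).

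Finally, $2k_j\phi_j=\Phi(\cdot,-1/k_j)\sigma_1\alpha_j$. The vector $\sigma_1\alpha_j\neq0$ is annihilated by $A(-1/k_j)$, which has positive diagonal and negative off-diagonal entries. This proves the claims about $\alpha_j$ in (3) and (4). The reflection $x\mapsto-x$ gives those about $\beta_j$.
\end{proof}

From now on $k$ and $\lambda$ are always related by $k=1/\lambda$. We set
\[
L=\sigma_1A=\begin{bmatrix}A_{21}&A_{22}\\A_{11}&A_{12}\end{bmatrix},\qquad B(k,t)=k\sigma_1+q(t)\sigma_3 .
\]
For multipeakons, the first equation in \eqref{eq:lax} is \cite[Proposition 3.6]{KS}.

\begin{proposition}\label{prop:lax}
The $k_j$ are constants of motion. The $\phi_j$ can be chosen so that
\begin{gather}
\dot L=[B,L],\qquad\dot\beta_j=B(k_j)\beta_j,\qquad\dot\alpha_j=-B(k_j)\alpha_j,\label{eq:lax}\\
\dot z_j=\int uf_j^2\,dm+\iint|x-y|\,G(x,y)f_j(x)f_j(y)\,dm(x)\,dm(y).\label{eq:zdot}
\end{gather}
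\end{proposition}
\begin{proof}
Identify $\HH(t)$ with $\HH(0)$ by the unitary map $(f,g)\mapsto(\sqrt a\,f\circ X,\sqrt b\,g\circ X)$. Let $\Omega$ be the skew-adjoint operator acting on each summand of $\HH$ with kernel $\sgn(x-y)G(x,y)$. Appendix II shows that
\begin{equation}\label{eq:oplax}
\dot K=[\Omega,K],\qquad\dot E=\Omega E+KE\sigma_1+qE\sigma_3,\qquad\dot F=\Omega F-KF\sigma_1-qF\sigma_3 .
\end{equation}
For the CH equation the first identity is known; see \cite{Li}. It shows that the $k_j$ are constant and that we may take $\dot\phi_j=\Omega\phi_j$. The equations for $\alpha_j$ and $\beta_j$ follow at once. Next, $\dot z_j=\int uf_j^2dm+2\int xf_j\,\Omega f_j\,dm$, and symmetrizing the last term gives \eqref{eq:zdot}.

Put $Y=F^*(k+K)^{-1}E$ and $B'=\sigma_1B\sigma_1$. Since $F^*E=2P\one+2q\sigma_3$, \eqref{eq:oplax} gives $\dot Y=[B',Y]+2q[\sigma_3,\sigma_1]$. So $W=\sigma_1-\frac12Y$ satisfies $\dot W=[B',W]$. By \eqref{eq:Ainv}, $L=\sigma_1W^{-1}\sigma_1$, and the equation for $L$ follows.
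\end{proof}

The entire functions
\[
T=\tr L=2P\lambda+\Oh(\lambda^3),\qquad D=-\det L,\qquad R=T^2+4D=(A_{12}-A_{21})^2+4A_{11}A_{22}
\]
are therefore independent of $t$.

\section{Mean speeds}\label{sec:speeds}

\subsection{A Dirac system in the time variable}

Let $\C_+=\{\re k>0\}$. An analytic map $\C_+\to\C_+$ is \emph{positive real} if it is real on the positive axis. On the imaginary axis $T$ is imaginary, $D\ge1$, and $R$ is real. We call a nonzero point of this axis a \emph{band point}, a \emph{gap point} or an \emph{edge} according as $R>0$, $R<0$ or $R=0$ there. Let $\Sigma$ be the subset of the $k$-plane consisting of the band points, the edges and $0$. All imaginary $k$ of large modulus are band points, because $R=4$ at $\lambda=0$.

The equation $\dot\psi=B(k,t)\psi$ is a self-adjoint Dirac system on $\R$ with spectral parameter $ik$ and bounded potential. Its solutions satisfy
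\begin{equation}\label{eq:J}
\frac d{dt}\re(\psi_1\bar\psi_2)=(\re k)\,|\psi|^2 .
\end{equation}
We recall the following from Weyl's theory \cite{LS}. For $k\in\C_+$ there are solutions $\psi^+\in L^2(-\infty,0)$ and $\psi^-\in L^2(0,\infty)$, each unique up to a factor. The functions $Z_\pm(k,t)=\pm\psi_2^\pm/\psi_1^\pm$ are positive real in $k$.

The matrix $L$ is bounded in $t$, and by \eqref{eq:lax} it maps solutions to solutions. Hence $L\psi^\pm=\rho_\pm\psi^\pm$ with $\rho_\pm(k)$ independent of $t$. Writing $\sqrt R=\rho_+-\rho_-$, we find
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho_\pm=A_{21}\pm A_{22}Z_\pm=A_{12}\pm A_{11}/Z_\pm,\\
\sqrt R=A_{22}(Z_++Z_-)=A_{11}(Z_+^{-1}+Z_-^{-1}).
\end{gathered}
\end{equation}
For $k>0$ the vector $(1,Z_+)^T$ is the Perron eigenvector of the positive matrix $L$, and
\begin{equation}\label{eq:Zbound}
1/\rho_+(k)\le Z_+(k,t)\le\rho_+(k)\qquad\text{for all }t.
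\end{equation}

Near a band point or a gap point the eigenvalues $\rho_\pm=\frac12(T\pm\sqrt R)$ are distinct and continue analytically across the axis. There we let $\psi^\pm$ denote solutions lying in the corresponding eigenspaces. We have $B(-\bar k)=\sigma_3\overline{B(k)}\sigma_3$ and $L(-\bar k)=-\sigma_3\overline{L(k)}\sigma_3$. So $\sigma_3\overline{\psi^\pm(k)}$ is a solution at $-\bar k$, with eigenvalue $-\overline{\rho_\pm(k)}$. Comparing eigenvalues on the axis gives, up to constant factors,
\begin{equation}\label{eq:sym}
\sigma_3\overline{\psi^\pm(k)}=\begin{cases}\psi^\pm(-\bar k)&\text{near a gap point},\\ \psi^\mp(-\bar k)&\text{near a band point}.\end{cases}
\end{equation}
Consequently $H=\log|\rho_+/\rho_-|$ is even under $k\mapsto-\bar k$ near gap points and odd near band points. It tends to $0$ at the edges, where the two eigenvalues coincide and are nonzero.

\begin{lemma}\label{lem:H}
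$|\rho_-|<|\rho_+|$ in $\C_+$.
\end{lemma}
\begin{proof}
The product $\rho_+\rho_-=-D$ has only real zeros, and $\rho_+>0$ for $k>0$. So $w=\rho_-/\rho_+$ is analytic in $\C_+$. It is nonconstant, it vanishes at $k_1$, and $w+w^{-1}+2=-T^2/D$.

For an $N$-peakon, $\deg D=2N$ and $\deg T\le N$. Thus $T^2/D$ is finite and real on the whole boundary of $\C_+$, including $0$ and $\infty$. It follows that $w(\C_+)$ is a bounded open set whose boundary lies in the union of $\R$ and the unit circle. Such a set lies in the unit disc.

In general, $|w|\ne1$ means that $T^2+4\theta D\ne0$ for all $\theta\in[0,1]$. None of these functions vanishes identically. Multipeakons are dense in $\|\cdot\|_{BL}$, so Lemma \ref{lem:A} and Hurwitz's theorem show that none of them has a zero in $\C_+$. Since $w(k_1)=0$, we get $|w|<1$.
\end{proof}

We next identify the growth rate of $\psi^+$ with the symmetric Martin function of $\C\setminus\Sigma$. Such an identity is familiar for reflectionless operators \cite{SY}. The argument below requires no regularity of $\Sigma$ at $0$.

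\begin{theorem}\label{thm:gamma}
There is exactly one harmonic function $\gamma$ on $\C\setminus\Sigma$ that tends to $0$ at every band point and for which $\gamma(k)-|\re k|$ is bounded. For $k\in\C_+$,
\[
\lim_{t\to\infty}\frac1t\log|\psi^+(k,t)|=\gamma(k),\qquad\re k\le\gamma(k)\le\gamma(|k|).
\]
On the positive axis $\gamma$ is strictly increasing and $\gamma(k)/k$ is nonincreasing.
\end{theorem}
\begin{proof}
The difference of two such functions is bounded and harmonic, with boundary limit $0$ off a countable set. It vanishes by the extended maximum principle \cite[Theorem 3.6.9]{Ra}.

Put $h_t(k)=t^{-1}\log(|\psi^+(k,t)|/|\psi^+(k,0)|)$, so that $|h_t|\le|\re k|+P$. Let $k_0$ be a point of $\C_+$, a band point or a gap point. On a disc about $k_0$ the eigenprojection $\Pi(k,t)=(L-\rho_-)/(\rho_+-\rho_-)$ is analytic and bounded uniformly in $t$. Choose a unit vector $e_t$ in the range of $\Pi(k_0,t)$ and put $e(k,t)=\Pi(k,t)e_t$. By Cauchy's estimate, $\frac12\le|e|\le2$ on a smaller disc independent of $t$. The solution with initial value $e(k,0)$ equals $\chi_t(k)e(k,t)$, where $\chi_t$ is analytic and has no zeros. Hence $h_t$ differs from the harmonic function $t^{-1}\log|\chi_t|$ by $\Oh(1/t)$.

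Every sequence of times tending to infinity thus has a subsequence along which $h_t$ converges to a harmonic function $h$, on $\C_+$ and near all band and gap points. The product $|\psi^+||\psi^-|$ stays between two positive constants, because $\det(\psi^+,\psi^-)$ is constant and $\Pi$ is bounded. So \eqref{eq:sym} shows that $h$ is even near gap points and odd near band points. From \eqref{eq:J} and $|\psi|^2\ge2\re(\psi_1\bar\psi_2)$ we get $h\ge\re k$ in $\C_+$. The even extension of $h|_{\C_+}$ therefore has the properties required of $\gamma$. By uniqueness, the whole family $h_t$ converges.

For $t\ge0$ the fundamental matrix of $\dot\psi=B\psi$ is a power series in $k$ whose coefficients have nonnegative entries. Its norm grows at the rate $\gamma(k)$. Hence $\gamma(k)\le\gamma(|k|)$, and $\gamma$ is nondecreasing on $(0,\infty)$. Being real analytic and unbounded there, it is strictly increasing. Finally, the Poisson representation of a positive harmonic function gives $\gamma(k)/k=\text{const}+\int(k^2+s^2)^{-1}d\nu(s)$ for $k>0$, with $\nu\ge0$.
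\end{proof}

\begin{definition}
The \emph{mean speeds} are
\[
\boxed{c_j=\gamma(k_j),\qquad c_1>c_2>\dots>0.}
\]
They are determined by the initial data through $T$ and $D$.
\end{definition}

\subsection{Motion of the eigenfunctions}

Below, $C$, $\delta>0$ and implied constants may depend on the initial data and on the indices $j,J$, but not on $t$.

\begin{lemma}\label{lem:loc}
The vector $\beta_j$ is a constant multiple of $\psi^+(k_j,\cdot)$. We have $z_j=\log|\beta_j|+\Oh(1)$, and $z_j/t\to c_j$ as $t\to\infty$. The functions $\phi_j(\cdot,t)$ are uniformly Lipschitz, and
\[
|\phi_j(x,t)|\le Ce^{-|x-z_j(t)|}.
\]
\end{lemma}
\begin{proof}
The product of the components of $\beta_j$ is positive for all $t$. By \eqref{eq:J}, $\beta_j\in L^2(-\infty,0)$, which is the first claim. By \eqref{eq:Zbound} the two components of $\beta_j$ are comparable. Lemma \ref{lem:spec}(3) then gives $|\alpha_j||\beta_j|\le C|\alpha_j\cdot\beta_j|$, and $\alpha_j\cdot\beta_j$ is constant by \eqref{eq:lax}. Lemma \ref{lem:spec}(4) now yields $|\phi_j(x)|\le C\exp(-|x-\log|\beta_j||)$. Since $f_j^2m$ is a probability measure and $m(\R)\le4P$, the difference $z_j-\log|\beta_j|$ is bounded. Theorem \ref{thm:gamma} gives the limit of $z_j/t$, and $k_j\phi_j=K\phi_j$ gives the Lipschitz bound.
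\end{proof}

Put $c_0=\infty$, and put $c_{N+1}=0$ if $N<\infty$. For $t>0$ define disjoint windows, and the spread of the mass in each window, by
\[
I_j=\Big(\frac{c_{j+1}+c_j}2\,t,\ \frac{c_j+c_{j-1}}2\,t\Big),\qquad\eta_j=\int_{I_j}\min(1,|y-z_j|)\,d\mu(y).
\]

\begin{proposition}\label{prop:speed}
There is $\varepsilon_j>0$ such that, as $t\to\infty$,
\begin{equation}\label{eq:speed}
\dot z_j\le\tfrac14\mu(I_j)-\varepsilon_j\eta_j^3+\Oh(e^{-\delta t}).
\end{equation}
In particular $\sum_jc_j\le P$.
\end{proposition}
\begin{proof}
Let $\pi_j=f_j^2m$. Inserting $2f_j(x)f_j(y)\le f_j(x)^2+f_j(y)^2$ and $m\le\mu$ in \eqref{eq:zdot} gives
\[
\dot z_j\le\frac14\int(\kappa*\pi_j)\,d\mu,\qquad\kappa(x)=e^{-2|x|}+2|x|e^{-|x|}.
\]
By Lemma \ref{lem:loc}, $\kappa*\pi_j=\Oh(e^{-\delta t})$ outside $I_j$. Next,
\[
1-\kappa(x)=2e^{-|x|}(\sinh|x|-|x|)\ge C^{-1}\min(1,|x|)^3 .
\]
Since $|x|\le\min(1,|x|)(1+|x|)$, H\"older's inequality and Lemma \ref{lem:loc} give
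\[
|y-z_j|\le\int|y-x|\,d\pi_j(x)\le C\big(1-\kappa*\pi_j(y)\big)^{1/3}(1+|y-z_j|).
\]
Hence $\eta_j^3\le C\int_{I_j}(1-\kappa*\pi_j)\,d\mu$, which proves \eqref{eq:speed}. For the last claim, sum \eqref{eq:speed} over $j\le J$ and average in time.
\end{proof}

\section{A sum rule for the speeds}\label{sec:sum}

\begin{theorem}\label{thm:sum}
If $N=\infty$, then
\[
\boxed{\sum_{j\ge1}c_j=P.}
\]
\end{theorem}
\begin{proof}
Let $\varepsilon=P-\sum c_j\ge0$. We work in the variable $\lambda=e^{s+i\theta}\in\C_+$, with the positive functions $\Gamma(\lambda)=\gamma(1/\lambda)$ and $H$.

\emph{Green's formula.} The function $H$ is harmonic except at the points $1/k_j$, where it behaves like $-\log|\lambda-1/k_j|$. Near $\lambda=0$ we have $\rho_\pm=\pm1+P\lambda+\Oh(\lambda^2)$, so $H=\re(2P\lambda+\Oh(\lambda^2))$. The function $\Gamma-\re(1/\lambda)$ is bounded, and by odd reflection it extends harmonically to a neighbourhood of $0$.

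Apply Green's formula in the half-disc of radius $e^s$. The imaginary axis contributes nothing, since both functions vanish at band points and both normal derivatives vanish at gap points. On a half-circle of small radius $r$ about an edge we have $\Gamma=\Oh(1)$ and $H=o(1)$. By reflection, $\nabla\Gamma=\Oh(1/r)$ and $\nabla H=o(1/r)$ there, so the edges contribute nothing either. Only the origin and the poles remain. For $s$ outside a discrete set we obtain
\[
\int_{-\pi/2}^{\pi/2}(\Gamma H_s-H\Gamma_s)\,d\theta=2\pi\Big(P-\sum_{1/k_j<e^s}c_j\Big)\ge2\pi\varepsilon .
\]
The function $\mathcal J(s)=\int_{-\pi/2}^{\pi/2}\Gamma H\,d\theta$ is nonnegative. It is locally absolutely continuous, because the gradient of $\Gamma H$ is locally integrable. Since $\Gamma(\lambda)\le\Gamma(|\lambda|)$,
\begin{equation}\label{eq:Jprime}
\mathcal J'(s)\le-2\pi\varepsilon+2\gamma(e^{-s})\int_{-\pi/2}^{\pi/2}|H_s|\,d\theta .
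\end{equation}

\emph{The size of $H_s$.} Let $V(\lambda)$ be the logarithm of the spectral radius of $L$. It is subharmonic in $\C$ and even, with $V(0)=0$ and $V\le2P|\lambda|$. By Lemma \ref{lem:H} it equals the harmonic function $\log|\rho_+|$ in $\C_+$. As a function of $\lambda^2$ it has order at most $\frac12$, so it has the Hadamard representation \cite[Chapter 4]{HK}
\[
V(\lambda)=\int_0^\infty\log|1+\lambda^2/\xi^2|\,d\nu(\xi),\qquad\nu\ge0 .
\]
For $w=\pm\lambda^2/\xi^2$ we have
\[
\partial_s\log|1-w|=2\re\frac w{w-1}=1+\frac{|w|^2-1}{|w-1|^2}.
\]
The last fraction is a Poisson kernel up to sign. So the integral in $\theta$ of the modulus of this expression is at most $2\pi$. It is also at most $4\pi|w|$ when $|w|\le\frac12$. In all cases it is at most $C\partial_s\log(1+|w|)$. Since $H=2V-\log|D|$, we conclude that
\[
\int_{-\pi/2}^{\pi/2}|H_s|\,d\theta\le C\Lambda'(s),\qquad\Lambda(s)=2V(e^s)+Q(s),\quad Q(s)=\sum_j\log(1+e^{2s}k_j^2).
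\]

\emph{Conclusion.} Lemma \ref{lem:spec}(2) gives $\Lambda\le3Q+4s+C$ for $s\ge0$. The weight $\gamma(e^{-s})$ is positive and decreasing. Integration by parts therefore bounds $\int_0^S\gamma(e^{-s})(\Lambda'-3Q'-4)\,ds$ from above, uniformly in $S$. Integrating \eqref{eq:Jprime} and using $\mathcal J(S)\ge0$, we get
\[
2\pi\varepsilon S\le C+C\int_0^S\gamma(e^{-s})\big(Q'(s)+1\big)\,ds .
\]
It remains to show that the integrand tends to $0$. Put $k=e^{-s}$. Since $N=\infty$ and $\sum c_j<\infty$, we have $\gamma(k)\to0$ as $k\to0$. Also
\[
\gamma(k)Q'(s)=2\sum_j\gamma(k)\frac{k_j^2}{k^2+k_j^2}.
\]
By Theorem \ref{thm:gamma}, $\gamma(k)\le c_j\max(1,k/k_j)$, so the $j$-th term is at most $c_j$. The sum tends to $0$ by dominated convergence. Hence $\varepsilon=0$.
\end{proof}

\section{Resolution into peakons}\label{sec:res}

\subsection{The limiting amplitudes}

We use a theorem of Richards \cite{Ri}. If $\zeta$ is positive real and is not a multiple of $k$ or $1/k$, then for every $k_0>0$ the function
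\[
\frac{k\zeta(k)-k_0\zeta(k_0)}{k\zeta(k_0)-k_0\zeta(k)}
\]
is positive real.

\begin{definition}\label{def:amp}
At each time $t$, start from $\zeta_1=1/Z_+$ and set, for $j=1,2,\dots$,
\[
\boxed{\hat m_j=2k_j\zeta_j(k_j),\qquad\hat n_j=\frac{2k_j}{\zeta_j(k_j)},\qquad\zeta_{j+1}(k)=\frac{2k\zeta_j(k)-\hat m_j}{2k-\hat n_j\zeta_j(k)}.}
\]
\end{definition}

By induction each $\zeta_j$ is positive real and tends to $1$ as $k\to+\infty$. So the recursion is defined for all eigenvalues, and $\hat m_j\hat n_j=4k_j^2$.

\begin{lemma}\label{lem:amp}
Fix a finite $J\le N$ and put $\epsilon=\eta_1+\dots+\eta_J+e^{-\delta t}$. If $\epsilon$ is small enough, then
\[
m(I_j)=\hat m_j+\Oh(\epsilon),\qquad n(I_j)=\hat n_j+\Oh(\epsilon)\qquad(j\le J).
\]
At such times $\zeta_j(k_j)$ and $|2k_i-\hat n_j\zeta_j(k_i)|$, for $j<i\le J$, are bounded away from $0$.
\end{lemma}
\begin{proof}
In this proof write $m_j=m(I_j)$, $n_j=n(I_j)$ and $M_j=M(I_j)$. By Lemma \ref{lem:loc}, the eigenvalue equation and the normalization give, up to errors $\Oh(\epsilon)$,
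\[
2k_jf_j(z_j)=n_jg_j(z_j),\qquad2k_jg_j(z_j)=m_jf_j(z_j),\qquad m_jf_j(z_j)^2=1 .
\]
Hence $m_jn_j=4k_j^2+\Oh(\epsilon)$.

Let $k\in\{k_1,\dots,k_J\}$, and let $A'$ be the transition matrix of the part of $M$ to the left of $I_J$. We assign each right endpoint of a window to that window, here and throughout, so that the windows leave no gaps. Lemma \ref{lem:A} gives
\[
A=(\one+\tfrac\lambda2M_1)\cdots(\one+\tfrac\lambda2M_J)A'+\Oh(\epsilon).
\]
For $j\le J+1$ consider the vector $(\one+\frac\lambda2M_j)\cdots(\one+\frac\lambda2M_J)A'(1,Z_+)^T$. By positivity and \eqref{eq:Zbound}, its components lie between two positive constants. Let $\tilde\zeta_j$ be the ratio of the second to the first. Since $A(1,Z_+)^T=\rho_+(Z_+,1)^T$, we have $\tilde\zeta_1=\zeta_1+\Oh(\epsilon)$. Direct computation gives
\begin{equation}\label{eq:peel}
2k-n_j\tilde\zeta_j=\frac{4k^2-m_jn_j}{2k+n_j\tilde\zeta_{j+1}},\qquad2k\tilde\zeta_j-m_j=\tilde\zeta_{j+1}\,(2k-n_j\tilde\zeta_j).
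\end{equation}
Suppose that $\tilde\zeta_j=\zeta_j+\Oh(\epsilon)$ at $k_j,\dots,k_J$. At $k=k_j$ both expressions in \eqref{eq:peel} are $\Oh(\epsilon)$, which proves the claim for $m_j$ and $n_j$. At $k=k_i$ with $i>j$ the first is bounded away from $0$. Dividing the second by it gives $\tilde\zeta_{j+1}=\zeta_{j+1}+\Oh(\epsilon)$ at these points, and the induction continues.
\end{proof}

\subsection{Finitely many peakons}

A function is \emph{quasi-periodic with frequency vector} $\omega\in\R^g$ if it has the form $\Psi(\omega t)$ with $\Psi$ continuous on $\R^g/\mathbf Z^g$. The closure of its range is already attained on every half-line $t\ge t_0$. We need the classical description of finite-gap potentials \cite{IM}, \cite[Chapter 1]{GH}; for the formulation in terms of reflectionless operators see \cite{SY}.

\begin{theorem}[finite-gap potentials]\label{thm:FG}
Let $U$ be real, smooth and bounded. Suppose that the spectrum of $-d^2/dt^2+U$ is a disjoint union of $g$ nondegenerate compact intervals and a half-line. Suppose also that, for every $t$, the diagonal Green's function has purely imaginary boundary values almost everywhere on the spectrum. Then there is $\omega\in\R^g$, depending only on the spectrum, such that at each energy below the spectrum the solution decaying at $-\infty$ is a multiple of $e^{ct+\Psi(\omega t)}$. Here $c>0$, and $\Psi$ is real and continuous on $\R^g/\mathbf Z^g$.
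\end{theorem}

\begin{theorem}\label{thm:N}
Consider any $N$-peakon solution \eqref{eq:Npeakon}. The functions $\hat m_j,\hat n_j$ are quasi-periodic, with a common frequency vector $\omega\in\R^g$, where $g\le N/2$. There are quasi-periodic functions $p_j$ with the same frequency vector such that, as $t\to\infty$,
\[
\boxed{x_j=c_jt+p_j(t)+\Oh(e^{-\delta t}),\qquad m_j=\hat m_j(t)+\Oh(e^{-\delta t}),\qquad n_j=\hat n_j(t)+\Oh(e^{-\delta t}).}
\]
Moreover $\sum_j(\hat m_j+\hat n_j)=4P$ for all $t$, and $\hat m_j+\hat n_j$ has mean value $4c_j$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:loc} there is an atom within a bounded distance of each $z_j$. There are $N$ atoms and $N$ windows. So for large $t$ the only atom in $I_j$ is $x_j$, and the same lemma gives
\begin{equation}\label{eq:atom}
m_jf_j(x_j)^2=1+\Oh(e^{-\delta t}),\qquad z_j=x_j+\Oh(e^{-\delta t}).
\end{equation}
Hence $\eta_j=\Oh(e^{-\delta t})$, and Lemma \ref{lem:amp} gives the formulas for $m_j$ and $n_j$.

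The components of a solution of $\dot\psi=B\psi$ satisfy
\[
-\ddot\psi_1+(q^2+\dot q)\psi_1=-k^2\psi_1,\qquad-\ddot\psi_2+(q^2-\dot q)\psi_2=-k^2\psi_2 .
\]
Both potentials are smooth and bounded, by \eqref{eq:lag}. By \eqref{eq:rho} the diagonal Green's functions at the energy $-k^2$ are
\[
\frac1{k(Z_++Z_-)}=\frac{A_{22}}{k\sqrt R},\qquad\frac1{k(Z_+^{-1}+Z_-^{-1})}=\frac{A_{11}}{k\sqrt R}.
\]
They are real and analytic for $k>0$ and at gap points, and purely imaginary at band points. So both spectra equal the closure of $\{-k^2:k\text{ a band point}\}$, apart from possible isolated eigenvalues. These could only come from $k=0$, or from an edge with gap points on both sides.

There is no such edge. Otherwise the even extension of $H$ would be harmonic and nonnegative near it and would vanish there, contradicting Lemma \ref{lem:H}. As for $k=0$, the polynomials $A_{11}$ and $A_{22}$ have the same degree, and $R\ge4A_{11}A_{22}$ for real $\lambda$. Both Green's functions are thus $\Oh(1/k)$ as $k\downarrow0$, so $0$ is not an eigenvalue.

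Theorem \ref{thm:FG} therefore applies to both operators with the same $\omega$. Each of the $2g+1$ endpoints of the spectrum is $0$ or comes from a zero of $R$, which has degree at most $N$ in $\lambda^2$. Hence $2g+1\le N+1$. We conclude that $e^{-\gamma(k)t}\psi^+(k,t)$ and $\zeta_1(k,t)$ are quasi-periodic for every $k>0$. The denominators met in computing $\hat m_j,\hat n_j$ from $\zeta_1(k_1),\dots,\zeta_1(k_N)$ are bounded away from $0$ for large $t$, by Lemma \ref{lem:amp}. By induction they are quasi-periodic and bounded away from $0$ for all $t$. So $\hat m_j$ and $\hat n_j$ are quasi-periodic.

For the positions, write the eigenvalue equation as
\[
2k_je^x\phi_j(x)=\sigma_1\beta_j-\int_{y>x}\big(1-e^{-2(y-x)}\big)M(dy)\,e^y\phi_j(y).
\]
Let $\hat M_i=\left[\begin{smallmatrix}0&\hat n_i\\\hat m_i&0\end{smallmatrix}\right]$. Solving successively at $x_1,\dots,x_j$ gives
\[
2k_je^{x_j}\phi_j(x_j)=\Big[\Big(\one-\frac{\hat M_{j-1}}{2k_j}\Big)\cdots\Big(\one-\frac{\hat M_1}{2k_j}\Big)+\Oh(e^{-\delta t})\Big]\sigma_1\beta_j .
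\]
Here $e^{-c_jt}\beta_j$ is quasi-periodic and bounded away from $0$. In particular $x_j-c_jt$ is bounded, by Lemma \ref{lem:loc}. Square the first component, multiply by $m_je^{-2c_jt}$ and use \eqref{eq:atom}. This gives $e^{2(x_j-c_jt)}=\Theta_j(t)+\Oh(e^{-\delta t})$ with $\Theta_j$ quasi-periodic and bounded away from $0$. We take $p_j=\frac12\log\Theta_j$.

Finally, $\sum(\hat m_j+\hat n_j)$ is quasi-periodic and tends to $4P$, so it equals $4P$. The mean values follow from $\dot x_j=\frac14(\hat m_j+\hat n_j)+\Oh(e^{-\delta t})$.
\end{proof}

\begin{corollary}\label{cor:mass}
For every admissible pair, $\sum_j(\hat m_j+\hat n_j)\le4P$.
\end{corollary}
\begin{proof}
Approximate the pair by multipeakons in $\|\cdot\|_{BL}$. Then $P$ converges and $A$ converges locally uniformly. Hence each $k_j$ converges, and so does the Perron vector of $L$ for $k>0$. Positive real functions form a normal family. By Vitali's theorem and induction, each $\zeta_j$ converges locally uniformly in $\C_+$. So each finite partial sum is a limit of sums to which Theorem \ref{thm:N} applies.
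\end{proof}

\subsection{Infinitely many eigenvalues}

By Remark \ref{rem:support}, the next theorem applies whenever $m_0$ and $n_0$ have the same infinite support. The series in it converge by Corollary \ref{cor:mass}.

\begin{theorem}\label{thm:main}
Let $(m_0,n_0)$ be admissible with $N=\infty$. Put
\[
\hat m=\sum_j\hat m_j\delta_{z_j},\qquad\hat n=\sum_j\hat n_j\delta_{z_j},\qquad\hat u=\frac14\sum_j(\hat m_j+\hat n_j)e^{-2|x-z_j|}.
\]
Then $z_j/t\to c_j$, the time average of $\hat m_j+\hat n_j$ tends to $4c_j$, and
\[
\boxed{\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\Big(\|m-\hat m\|_{BL}+\|n-\hat n\|_{BL}+\|u-\hat u\|_{H^1(\R)}\Big)dt=0 .}
\]
Equivalently, since the integrand is bounded, it tends to $0$ as $t\to\infty$ outside a set of density zero.
\end{theorem}
\begin{proof}
Write $\langle\cdot\rangle$ for the average over $[0,\tau]$. By \eqref{eq:speed} and Lemma \ref{lem:loc},
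\[
\liminf_{\tau\to\infty}\big\langle\tfrac14\mu(I_j)-\varepsilon_j\eta_j^3\big\rangle\ge c_j\qquad\text{for every }j .
\]
The windows are disjoint, so Theorem \ref{thm:sum} gives $\limsup\langle\frac14\mu(I_j)\rangle\le P-\sum_{i\ne j}c_i=c_j$. Therefore $\langle\mu(I_j)\rangle\to4c_j$ and $\langle\eta_j\rangle\to0$. The quantity $d_j=|m(I_j)-\hat m_j|+|n(I_j)-\hat n_j|$ is bounded, so Lemma \ref{lem:amp} gives $\langle d_j\rangle\to0$. In particular $\langle\hat m_j+\hat n_j\rangle\to4c_j$.

For every $J$, Corollary \ref{cor:mass} gives
\[
\|m-\hat m\|_{BL}+\|n-\hat n\|_{BL}\le\sum_{j\le J}(2\eta_j+d_j)+8P-\sum_{j\le J}\big(\mu(I_j)+\hat m_j+\hat n_j\big).
\]
The average of the right side tends to $8\sum_{j>J}c_j$, which is arbitrarily small.

Finally, let $w=u-\hat u$ and $\nu=\mu-\hat m-\hat n$. Then $4w-w_{xx}=\nu$, so
\begin{equation}\label{eq:H1}
\int(w_x^2+4w^2)\,dx=\int w\,d\nu\le\|w\|_\infty|\nu|(\R).
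\end{equation}
Since $|\nu|(\R)\le8P$ and $\|w\|_\infty\le\|\nu\|_{BL}$, the statement about $u$ follows.
\end{proof}

\subsection{Resolution without exceptional times}

We now assume that the bands are not too thin as $\lambda\to\infty$:
\begin{equation}\label{eq:thick}
\int_{\{s>1:\ R(is)>0\}}\frac{ds}s=\infty .
\end{equation}
Here $R$ is regarded as a function of $\lambda$. A condition of this form rules out point masses of reflectionless measures \cite{PR}, and the last step of the next proof uses the same mechanism.

\begin{lemma}\label{lem:profile}
Assume \eqref{eq:thick}. Let $t_l\to\infty$ and $\xi_l\in\R$, and suppose that the translates $M(\xi_l+\cdot,t_l)$ converge vaguely to $M^\circ\ne0$. Then $M^\circ$ is supported at one point $z$, and $z_j(t_l)-\xi_l\to z$ for some $j$.
\end{lemma}
\begin{proof}
A superscript $\circ$ marks objects built from $M^\circ$.

\emph{Step 1: the possible limits.} Let $\phi=(f,g)$ be a normalized real eigenfunction of $K^\circ$ with eigenvalue $k>0$. It is continuous and vanishes at infinity. So $(K(t_l)-k)\phi(\cdot-\xi_l)\to0$ uniformly, while the norm of $\phi(\cdot-\xi_l)$ in $\HH(t_l)$ tends to that of $\phi$. The positive spectrum of $K(t_l)$ is fixed, discrete and simple. Hence $k=k_j$ for some $j$, and $\phi(\cdot-\xi_l)\pm\phi_j\to0$ in norm for suitable signs. By Lemma \ref{lem:loc}, $z_j(t_l)-\xi_l$ converges to the barycentre of $f^2m^\circ$.

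This proves the lemma if $m^\circ$ and $n^\circ$ are nonzero atoms at one point. Suppose they are not. The $z_j$ move apart, so $K^\circ$ has at most one positive eigenvalue, counted with multiplicity. Thus $G$ has rank at most one on $\supp m^\circ\times\supp n^\circ$. But $\det[G(x_i,y_j)]_{i,j=1}^2>0$ whenever $\min(x_1,y_1)>\max(x_2,y_2)$. Exchanging $m$ and $n$ preserves the flow and $R$. Up to this exchange, only three cases remain:
\begin{itemize}
\item $n^\circ=0$;
\item both measures are nonzero and $\supp m^\circ$ lies weakly to the right of $\supp n^\circ$;
\item $n^\circ$ is an atom and $m^\circ$ has mass on both sides of it.
\end{itemize}
By \eqref{eq:A} the entries of $A^\circ$ are then polynomials, with respective degrees
\[
\begin{bmatrix}0&-\infty\\1&0\end{bmatrix},\qquad\begin{bmatrix}0&1\\1&2\end{bmatrix},\qquad\begin{bmatrix}2&1\\3&2\end{bmatrix}.
\]
In each case
\begin{equation}\label{eq:rows}
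A^\circ_{1i}(\lambda)\le C\lambda^{-1}A^\circ_{2i}(\lambda)\qquad(\lambda\ge1,\ i=1,2).
\end{equation}

\emph{Step 2: a cyclic rearrangement.} Choose $r_l\to\infty$ so slowly that two things hold. The translate of the part of $M(t_l)$ in $|x-\xi_l|\le r_l$ tends to $M^\circ$ in $\|\cdot\|_{BL}$, and the mass in $r_l<|x-\xi_l|\le2r_l$ tends to $0$. By Lemma \ref{lem:A}, along a subsequence $A(t_l)\to A^{\rm r}A^\circ A^{\rm l}$, where $A^{\rm r}$ and $A^{\rm l}$ are limits of the transition matrices of the right and left parts. Put
\[
\tilde A=A^\circ A^{\rm l}\,\sigma_1A^{\rm r}\sigma_1 .
\]
Then $\det\tilde A=D$ and $\tr\sigma_1\tilde A=T$. Also $\tilde A$ is a locally uniform limit of transition matrices of admissible pairs: exchange $m$ and $n$ in the right part, and move that part far to the left.

By \eqref{eq:rho} and passage to the limit, $\mathcal G=\tilde A_{11}/\sqrt R$ is positive real. For the same reason $\mathcal G\le Z$ for $\lambda>0$, where $(1,Z)^T$ is the Perron vector of $\sigma_1\tilde A$. The vector $\tilde A(1,Z)^T$ is proportional to $(Z,1)^T$, and it is the image under $A^\circ$ of a positive vector. So \eqref{eq:rows} gives $Z\le C/\lambda$, and $\lambda\mathcal G(\lambda)$ is bounded for $\lambda\ge1$.

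\emph{Step 3: a contradiction.} The Poisson representation of the bounded harmonic function $\arg\mathcal G$ gives, for $\lambda>1$,
\[
\log\frac{\lambda\mathcal G(\lambda)}{\mathcal G(1)}=\int_0^\infty\Big(1+\frac2\pi\arg\mathcal G(is)\Big)\Big(\frac s{s^2+1}-\frac s{s^2+\lambda^2}\Big)ds .
\]
Both factors are nonnegative. At band points $\mathcal G$ is real, so the first factor equals $1$ at almost all of them. By \eqref{eq:thick} and monotone convergence, the integral tends to infinity with $\lambda$. This contradicts Step 2.
\end{proof}

\begin{theorem}\label{thm:all}
Let $(m_0,n_0)$ be admissible with $N=\infty$, and assume \eqref{eq:thick}. Then
\[
\lim_{J\to\infty}\ \limsup_{t\to\infty}\ \Big\|u(\cdot,t)-\sum_{j\le J}u(z_j(t),t)\,e^{-2|\cdot-z_j(t)|}\Big\|_{H^1(\R)}=0 .
\]
\end{theorem}
\begin{proof}
For fixed $J$ we have $\sum_{j\le J}u(z_j)\le P+o(1)$. By \eqref{eq:H1} it is therefore enough to treat the supremum norm.

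If the claim fails, there are $J_l\to\infty$, $t_l\to\infty$ and points $\xi_l$ at which the modulus of the difference exceeds a fixed positive number. We may take $t_l$ so large that $z_j-z_{j+1}\ge l$ for $j<J_l$. Then only the $z_j$ nearest to $\xi_l$ can contribute to the sum in the limit. Along a subsequence $M(\xi_l+\cdot,t_l)\to M^\circ$ vaguely, and $u(\xi_l+\cdot,t_l)\to u^\circ$ locally uniformly.

If $M^\circ=0$, then $u(\xi_l)$ and the nearest term both tend to $0$. Otherwise Lemma \ref{lem:profile} applies, and the difference tends to $u^\circ(0)-u^\circ(z)e^{-2|z|}=0$. Both cases are contradictions.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[The CH equation]
If $m_0=n_0$, then $q=0$ and $Z_\pm=1$. Hence $\gamma(k)=|\re k|$, $c_j=k_j$ and $\hat m_j=\hat n_j=2k_j$. The sum rule reduces to the trace formula $\sum k_j=\int G(x,x)\,dm$.
\end{example}

\begin{example}[Speeds of $N$ peakons]
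Let $0\le E_0<\dots<E_{2g}$ be the endpoints of the spectrum found in the proof of Theorem \ref{thm:N}. The usual formula for the Martin function of a finite-gap set gives
\[
c_j=\int_{-E_0}^{k_j^2}\frac{\mathcal P(y)\,dy}{2\sqrt{\prod_{i=0}^{2g}(y+E_i)}} .
\]
Here $\mathcal P$ is the monic polynomial of degree $g$ for which the same integrand has zero integral over each interval $(-E_{2i},-E_{2i-1})$.

For $N=1$ we find $E_0=q^2$ and $k_1^2=m_1n_1/4$, so $c_1=\sqrt{k_1^2+q^2}=(m_1+n_1)/4$. For $N=2$,
\[
\tfrac14k^4R=(k^2-k_1^2)(k^2-k_2^2)+P^2k^2 .
\]
Then $g\le1$, so the limiting amplitudes are periodic, in agreement with \cite{KS}.
\end{example}

\begin{example}[Smooth densities]
Let $m_0,n_0$ have smooth positive densities on $[x_-,x_+]$ and vanish elsewhere. Then $N=\infty$, and we check \eqref{eq:thick}. Put
\[
r=\sqrt{m_0n_0},\qquad\varphi=\tfrac14\log(m_0/n_0),\qquad\ell=\int_{x_-}^{x_+}\sqrt r\,dx,
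\]
so that $M=r\,e^{-\varphi\sigma_3}\sigma_1e^{\varphi\sigma_3}$. For $\lambda=is$ and $s\to\infty$, the four characteristic exponents of \eqref{eq:beam} are distinct, and the order of their real parts does not depend on $x$. The asymptotic theory of systems with a large parameter \cite[Chapter 6]{CL} gives a basis of solutions
\[
r^{-1/4}\Big(e^{-\varphi\sigma_3}\begin{bmatrix}1\\\pm1\end{bmatrix}+\Oh(s^{-1/2})\Big)\exp\Big(\varsigma\sqrt s\,e^{\pm i\pi/4}\int_{x_-}^x\sqrt r\Big),\qquad\varsigma\in\{1,-1\},
\]
with the corresponding formulas for the derivatives. At $x_-$ we have $\Phi=\Phi_x=e^{x_-}\one$, and $A=\frac12e^{-x_+}(\Phi+\Phi_x)(x_+)$. With $\vartheta=\ell\sqrt{s/2}+\pi/4$ and a constant $C>0$, it follows that
\[
A(is)=C\sqrt s\,e^{\ell\sqrt{s/2}}\Big[e^{-\varphi(x_+)\sigma_3}(\cos\vartheta+i\sigma_1\sin\vartheta)e^{\varphi(x_-)\sigma_3}+\Oh(s^{-1/2})\Big].
\]
Hence $R(is)$ is a positive multiple of
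\[
1-\cosh^2\big(\varphi(x_+)+\varphi(x_-)\big)\sin^2\vartheta+\Oh(s^{-1/2}).
\]
For large $s$ this is positive on a fixed proportion of each period of $\vartheta$. So \eqref{eq:thick} holds, and Theorem \ref{thm:all} applies.
\end{example}

\section{Appendix I: global solutions}

For any solution, $u$ is Lipschitz in $x$, locally uniformly in $t$. So $X(\cdot,t)$ is an increasing homeomorphism, and $\sgn(X(\xi)-X(\xi'))=\sgn(\xi-\xi')$. Express $u,u_x,v$ in \eqref{eq:lag} as integrals against $am_0$ and $bn_0$, and make this substitution in the sign factors. The result is a differential equation for $(X-\xi,\log a,\log b)$ in a Banach space of bounded Borel functions. Its right side is Lipschitz on bounded sets, so it has a unique local solution. This solution still satisfies $\dot X=u(X)$ with $u$ Lipschitz. Hence $X$ is strictly increasing, and \eqref{eq:lag} holds.

Next,
\[
\frac d{dt}\mu(\R)=\int v\,d(m-n)-\int u_x\,d\mu=0,
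\]
because both terms are double integrals of antisymmetric kernels. Thus $|u|\le P$ and $|u_x|,|v|\le2P$ at all times, and the solution is global.

\section{Appendix II: the Lax equation for measures}

We verify \eqref{eq:oplax}. Write $s_{xy}=\sgn(x-y)$, $x=X(\xi)$ and $y=X(\xi')$. In $\HH(0)$ the upper right block of $K$ has kernel $\sqrt{a(\xi)}\,G(x,y)\sqrt{b(\xi')}$. Its logarithmic time derivative is
\[
\tfrac12(v-u_x)(x)-\tfrac12(v+u_x)(y)-s_{xy}\big(u(x)-u(y)\big)=\frac14\int S(x,y,z)\,dm(z)+\frac14\int S(y,x,z)\,dn(z),
\]
where
\[
S(x,y,z)=s_{xz}-s_{yz}+(s_{xz}-s_{xy})e^{-2|x-z|}+(s_{yz}+s_{xy})e^{-2|y-z|}.
\]
The identity $\dot K=[\Omega,K]$ therefore follows from
\[
S(x,y,z)=4s_{xz}\,G(x,z)G(z,y)/G(x,y).
\]
For $x>y$, both sides equal
\[
2e^{-2(y-z)}\ \ (z<y),\qquad2\ \ (y\le z<x),\qquad0\ \ (z=x),\qquad-2e^{-2(z-x)}\ \ (z>x).
\]
For $x=y$ both equal $2s_{xz}e^{-2|x-z|}$. The case $x<y$ follows because both sides are odd under $(x,y,z)\mapsto(-x,-y,-z)$.

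The first column of $E$ is $(\sqrt a\,e^X,0)$. The logarithmic derivative of its nonzero entry is $\frac12(v-u_x)+u$. Four times the integrands of this expression against $dm(z)$ and $dn(z)$ are, respectively,
\begin{align*}
s_{xz}+(1+s_{xz})e^{-2|x-z|}&=1+4s_{xz}G(x,z)e^{z-x},\\
-s_{xz}+(1+s_{xz})e^{-2|x-z|}&=-1+4G(x,z)e^{z-x}.
\end{align*}
Both equalities are checked separately for $z<x$, $z=x$ and $z>x$. They give the first column of the equation for $E$. Exchanging $m$ and $n$ gives the second column. The equation for $F$ follows from the symmetry $(x,t)\mapsto(-x,-t)$ of the flow, which exchanges $E$ and $F$ and reverses the sign of $\Omega$.

\end{document}
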